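# Big theta equals small theta generically: a short proof by counting lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zou proved that the big theta lift of an irreducible representation of a $p$-adic classical group is zero or irreducible if its cuspidal support avoids two explicit characters and $\ell\neq-3$. We give a short, uniform proof that also removes the restriction $\ell\ne-3$. The new ingredient is an elementary reproducing formula in the Weil representation, obtained by inclusion–exclusion over lattices.

## 1. Introduction

Let $F$ be a non-Archimedean local field of characteristic $0$, of any residue characteristic. Let $E$ be $F$ or a quadratic field extension of $F$, with absolute value $\nu$. Let $W$ be a $(-\epsilon)$-Hermitian space of dimension $n$ over $E$, and $V$ an $\epsilon$-Hermitian space of dimension $m$. Put
$$\ell=n-m+\epsilon_0,$$
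where $\epsilon_0=\epsilon$ if $E=F$ and $\epsilon_0=0$ otherwise.

Let $G$ and $H$ be the isometry groups of $W$ and $V$. A symplectic group is replaced by its metaplectic double cover when the other space has odd dimension. In that case all representations and functions on it are genuine, and $\rtimes$ has its usual meaning [GI, §2.6].

Fix an additive character $\psi$ and splitting characters $\chi_V,\chi_W$ as in [GI, §3]. Let $\Omega$ be the smooth Weil representation of $G\times H$, with its invariant inner product $(\ ,\ )$, linear in the first variable. For an irreducible smooth representation $\pi$ of $G$, the maximal $\pi$-isotypic quotient of $\Omega$ is $\pi\boxtimes\Theta(\pi)$.

Write $\pi$ as a subquotient of $\rho_1\times\dots\times\rho_k\rtimes\pi_0$, with $\pi_0$ and all $\rho_i$ irreducible supercuspidal. As in [CZ], the split group $\mathrm{SO}(1,1)$ counts as a block $\mathrm{GL}_1$. Consider the condition
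$$\text{no }\rho_i\text{ equals }\ \chi_V\nu^{\frac{1-\ell}{2}}\ \text{ or }\ \chi_V\nu^{-\frac{1-\ell}{2}}.\tag{$\dagger$}$$
The $\rho_i$ are unique up to order and conjugate duality, which exchanges these two characters. So $(\dagger)$ depends only on $\pi$, and it is exactly the condition $\pi\in\mathcal R^\dagger_V(G(W))$ of [CZ].

> **Theorem.** Let $\ell$ be arbitrary. If $\pi$ satisfies $(\dagger)$, then $\Theta(\pi)$ is zero or irreducible.

**Previous results.** The supercuspidal case is due to Kudla [Ku]; see also [MVW]. Gan–Ichino [GI] and Atobe–Gan [AG] proved irreducibility for various tempered representations. Hanzer [Ha] has determined when it holds for tempered representations of symplectic–even orthogonal pairs.

For general $\pi$, the best result I know is that of Chen and Zou. They prove the Theorem for $\ell\ne-3$, and for $\ell=-3$ in the stable range [CZ, Theorems 6.1 and 7.1]. I know of no other proof. They first establish an Ext-vanishing theorem by a double induction, and then run a further induction with three cases. Their argument uses Howe duality, the derivatives of Atobe–Mínguez [AM], unitarity of lifts of tempered representations, and the description of those lifts in [AG], which rests on the local Langlands correspondence.

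**What is new.** The proof below uses none of those results, no induction on the rank, and no case division on $\pi$. It also covers $\ell=-3$ outside the stable range. It has three steps.

1. A vector of $\Omega$ whose $G$-matrix coefficients are compactly supported can be reconstructed from those coefficients (§§3–4). This is the new point, and it is proved from scratch.
2. Under $(\dagger)$, an element of the Bernstein centre acts as $1$ on $\pi$ and makes all matrix coefficients compactly supported (§5).
3. A convolution identity then shows that any surjection from $\Theta(\pi)$ onto an irreducible representation is injective (§6).

Steps 2 and 3 adapt the doubling argument of Howe [Ho, §11], as used in [Ku] and [GT]. Step 1 is inspired by the alternating sums of idempotents over a building in [MS] and [BKV], and its counting argument is that of Weisner's theorem on Möbius functions. The use of matrix coefficients as an inner product with values in a group algebra comes from [Li] and [MŞ].

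## 2. Standard facts

Fix a Haar measure on $G$ and let $\mathcal H=C_c^\infty(G)$. For $\phi,u\in\Omega$, define a function on $G$ by
$$[\phi,u](g)=(\phi,gu).$$
Let $R$ be the span of these functions. For $a,b\in G$ we have $[a\phi,bu](g)=[\phi,u](a^{-1}gb)$. Thus $R$ is a smooth representation of $G\times G$ under left and right translation. Let $\overline\Omega$ be the complex conjugate of $\Omega$.

Besides basic smooth representation theory, we use four classical facts.

**(A) Finite length** [Ku]. The representation $\Theta(\pi)$ has finite length.

**(B) The MVW involution** ([MVW, Ch. 4], [Su, Theorem 1.4]). If an irreducible representation $\pi\boxtimes\sigma$ is a quotient of $\Omega$, then $\pi^\vee\boxtimes\sigma^\vee$ is a quotient of $\overline\Omega$.

Sun states this for the inverse images of the two groups in the metaplectic group. Choosing splittings twists $\Omega$ by a unitary character and $\overline\Omega$ by its inverse, which does not affect the statement.

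**(C) Doubling** (Rallis [Ra], [MVW, Ch. 3, §IV]; Kudla–Rallis [KR]; both are recalled in [GT, §§3–4]).

1. The map $\phi\otimes\bar u\mapsto[\phi,u]$ identifies the coinvariants $(\Omega\otimes\overline\Omega)_H$ with $R$.
2. Let $r$ be the Witt index of $W$. Under left translation, $R/(R\cap\mathcal H)$ has a filtration with $r$ graded pieces. For $1\le t\le r$, the $t$-th piece embeds in
$$\big(\chi_V\nu^{\frac{t-\ell}{2}}\circ\det\nolimits_{\mathrm{GL}_t}\big)\rtimes T_t$$
for some smooth representation $T_t$ of the smaller classical group.

Here is the translation from the usual formulation. Rallis embeds $(\Omega\otimes\overline\Omega)_H$ in the degenerate principal series $I(-\ell/2)$ of $G(W\oplus W^-)$. The section attached to $\phi\otimes\bar u$ has value $(g\phi,u)=[\phi,u](g^{-1})$ at $(g,1)$. A section is determined by these values, because $G\times1$ has an open dense orbit on the Siegel flag variety. This gives (C1). The Kudla–Rallis filtration of $I(-\ell/2)$ has bottom piece $\mathcal H$, and its other pieces have the displayed form. This gives (C2).

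**(D) The Bernstein centre** ([BD]; see also [FP] for covers). Consider a connected reductive $p$-adic group, or a finite central cover of one. Every regular function $z$ on its variety of cuspidal supports defines a natural endomorphism of all smooth representations. On a representation parabolically induced from a cuspidal datum $y$, it acts by the scalar $z(y)$.

## 3. Counting lattices

Let $\mathcal O$ be the ring of integers of $E$, with uniformizer $\varpi$. Lattices are $\mathcal O$-lattices of full rank. For a lattice $L\subset W$ put
$$L^\sharp=\{x\in W:\langle x,L\rangle\subset\mathcal O\}.$$
The operation $\sharp$ is an involution that exchanges sums and intersections. Call $L$ *integral* if $L\subset L^\sharp$.

Fix an integral lattice $L_0$ and an integer $N\ge1$ with $\varpi^NL_0^\sharp\subset L_0$. Put
$$\mathcal L=\{L:\ \varpi^NL^\sharp\subset L\subset L^\sharp\}.$$
This set has three elementary properties.

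* An integral lattice containing a member of $\mathcal L$ belongs to $\mathcal L$.
* Each $L\in\mathcal L$ contains only finitely many members of $\mathcal L$, since they all contain $\varpi^NL^\sharp$.
* $G$ has finitely many orbits on $\mathcal L$. Indeed, the Gram matrix $S$ of a basis of $L\in\mathcal L$ lies in the compact set of $(-\epsilon)$-Hermitian matrices with $S,\ \varpi^NS^{-1}\in M_n(\mathcal O)$. The $\mathrm{GL}_n(\mathcal O)$-orbits in this set are open, because $a\mapsto aSa^*$ is a submersion, so there are finitely many. Lattices with a common Gram matrix are $G$-conjugate.

Define integers $\mu(L)$ recursively by
$$\sum_{L\in\mathcal L,\ L\subset Y}\mu(L)=1\qquad\text{for all }Y\in\mathcal L.\tag{1}$$
The function $\mu$ is $G$-invariant. For $L\in\mathcal L$ put
$$L^+=L+(L_0\cap L^\sharp).$$
This lattice is integral, so it belongs to $\mathcal L$. Note that $L_0^+=L_0$.

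**Lemma 1.** For $Z\in\mathcal L$,
$$\sum_{L\in\mathcal L,\ L^+=Z}\mu(L)=\begin{cases}1&\text{if }Z=L_0,\\0&\text{otherwise.}\end{cases}$$

*Proof.* We may assume that the sum is non-empty. Put $D=L_0\cap Z^\sharp$.

If $Z=L+C$ with $C\subset L_0$, then $L_0\subset C^\sharp$, so
$$D=L_0\cap L^\sharp\cap C^\sharp=L_0\cap L^\sharp.$$
Applying this with $C=L_0\cap L^\sharp$ and with $C=D$ shows that $L^+=Z$ if and only if $L+D=Z$. In particular $D\subset Z$. Put $D'=D+\varpi Z$. By Nakayama's lemma,
$$L^+=Z\iff L+D'=Z.\tag{2}$$

Next, $D'\in\mathcal L$. It is integral because it lies in $Z$. Moreover
$$D'^\sharp=(L_0^\sharp+Z)\cap\varpi^{-1}Z^\sharp=Z+(L_0^\sharp\cap\varpi^{-1}Z^\sharp),$$
so $\varpi^ND'^\sharp\subset\varpi Z+(L_0\cap Z^\sharp)=D'$.

Hence every lattice $Y$ with $D'\subset Y\subset Z$ belongs to $\mathcal L$. For such $Y$ put $s(Y)=\sum_{L+D'=Y}\mu(L)$. By (1),
$$\sum_{D'\subset Y'\subset Y}s(Y')=\sum_{L\subset Y}\mu(L)=1.$$
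These equations force $s(D')=1$ and $s(Y)=0$ for $Y\neq D'$.

By (2), the sum in the lemma is $s(Z)$. So it is $1$ if $Z=D'$ and $0$ otherwise. By Nakayama's lemma, $Z=D'$ is equivalent to $Z=D$. This holds for $Z=L_0$. Conversely, if $Z=D$, then $Z\subset L_0\subset L_0^\sharp\subset Z^\sharp$, so $Z=L_0\cap Z^\sharp=L_0$. ∎

## 4. A reproducing formula

**Proposition 2.** Let $\phi\in\Omega$ satisfy $[\phi,u]\in\mathcal H$ for all $u\in\Omega$. Then there are finitely many $u_i\in\Omega$ and $a_i\in\mathbb R$ such that
$$\phi=\sum_i a_i\int_G[\phi,u_i](g)\;gu_i\,dg.$$

*Proof.* The space $\Omega$ carries the smooth Heisenberg representation attached to the symplectic space $W\otimes_EV$. Thus there are unitary operators $\eta(w)$, for $w\in W\otimes_EV$, with
$$\eta(w)\eta(w')=\psi\big(\tfrac12\langle\!\langle w,w'\rangle\!\rangle\big)\,\eta(w+w'),\qquad g\,\eta(w)\,g^{-1}=\eta(gw)\quad(g\in G).$$
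As one sees in a Schrödinger model, every vector is fixed by some lattice, and the vectors fixed by a given lattice form a finite-dimensional space.

Choose a lattice $M\subset V$ so small that

* $\phi$ is fixed by $\eta(L_0\otimes M)$, and
* $\psi(\frac12\langle\!\langle\ ,\ \rangle\!\rangle)$ is trivial on $L\otimes M$ for every integral $L$.

The second condition can be met for all $L$ at once. Indeed, the symplectic form is a fixed multiple of the trace of the product of the two given forms, and $\langle L,L\rangle\subset\mathcal O$.

For $L\in\mathcal L$, the operators $\eta(w)$ therefore define a representation of the compact abelian group $L\otimes M$. Let $P_L$ be the average over this group. It is an orthogonal projection of finite rank, and $P_{gL}=gP_Lg^{-1}$.

The group $L^+\otimes M$ is the sum of $L\otimes M$ and $(L_0\cap L^\sharp)\otimes M$, and the second summand fixes $\phi$. Hence
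$$P_L\phi=P_{L^+}\phi.\tag{3}$$

Let $B_L$ be an orthonormal basis of $P_L\Omega$. Then
$$P_{gL}\phi=\sum_{u\in B_L}[\phi,u](g)\;gu.\tag{4}$$
By hypothesis, this vanishes for $g$ outside a compact set. The stabilizer $G_L$ is compact and open, and $G\backslash\mathcal L$ is finite. So $P_L\phi=0$ for all but finitely many $L\in\mathcal L$.

We may therefore group terms according to $Z=L^+$. By (3) and Lemma 1,
$$\sum_{L\in\mathcal L}\mu(L)P_L\phi=\sum_{Z\in\mathcal L}\Big(\sum_{L^+=Z}\mu(L)\Big)P_Z\phi=P_{L_0}\phi=\phi.$$
Grouping the same sum by $G$-orbits and using (4) gives
$$\phi=\sum_{L\in G\backslash\mathcal L}\frac{\mu(L)}{\operatorname{vol}(G_L)}\sum_{u\in B_L}\int_G[\phi,u](g)\;gu\,dg.$$
This is the required formula. ∎

## 5. Making the coefficients compactly supported

This is the only place where $(\dagger)$ is used.

**Lemma 3.** Suppose that $\pi$ satisfies $(\dagger)$. There is an element $z$ of the centre of the category of smooth $G$-representations that acts as $1$ on $\pi$ and satisfies $zR\subset\mathcal H$. Here $G$ acts on $R$ by left translation.

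*Proof.* Put $\xi=\chi_V\nu^{(1-\ell)/2}$. Let $X$ be the set of cuspidal supports that violate $(\dagger)$. Each component of the variety of cuspidal supports is a finite quotient of a torus of unramified twists. The inverse image of $X$ in this torus is a finite union of cosets of subtori. So $X$ is Zariski closed. By (D), there is a central element $z_0$ that vanishes on $X$ and acts as $1$ on $\pi$.

If $G=\mathrm O(W)$, make this construction for $\mathrm{SO}(W)$, requiring the value $1$ on each of the at most two constituents of $\pi|_{\mathrm{SO}(W)}$. Then take the product of the conjugates of $z_0$ under $\mathrm O(W)/\mathrm{SO}(W)$. The result has the same properties and commutes with $G$.

The element $z_0$ kills $\xi\rtimes T$ for every smooth $T$. For irreducible $T$ this follows from (D), by embedding $T$ in a representation induced from a cuspidal datum. It then holds for the compactly supported regular representation, whose maps to irreducible representations separate points [BZ, §2]. Finally, every $T$ is a quotient of a direct sum of copies of that representation, and parabolic induction is exact and commutes with direct sums.

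For $t\geq1$, there is the standard embedding
$$\chi_V\nu^{\frac{t-\ell}2}\circ\det\nolimits_{\mathrm{GL}_t}\ \hookrightarrow\ \xi\times\big(\chi_V\nu^{\frac{t+1-\ell}2}\circ\det\nolimits_{\mathrm{GL}_{t-1}}\big).$$
So each graded piece in (C2) embeds in some $\xi\rtimes T$, and is killed by $z_0$. Take $z=z_0^{\,r}$. ∎

## 6. Proof of the Theorem

Suppose that $\Theta(\pi)\ne0$. By (A), it has an irreducible quotient $\sigma$. Consider the natural surjections
$$q:\Omega\to\pi\boxtimes\Theta(\pi),\qquad p:\Omega\to\pi\boxtimes\sigma.$$
The map $p$ factors through $q$, so it suffices to prove that $\ker p\subset\ker q$.

By (B), there is a surjection $p':\overline\Omega\to\pi^\vee\boxtimes\sigma^\vee$. Compose $p\otimes p'$ with the contraction $\sigma\otimes\sigma^\vee\to\mathbb C$. The result is $H$-invariant, so by (C1) it defines a $G\times G$-equivariant surjection
$$\beta:R\longrightarrow\pi\otimes\pi^\vee\subset\operatorname{End}_{\mathbb C}(\pi).$$
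By construction, $\beta([\phi,u])=0$ whenever $p(\phi)=0$.

Let $z$ be as in Lemma 3 and put $J=R\cap\mathcal H$. Since $zR\subset J$ and $z$ acts as $1$ on $\pi$, we have $\beta(J)=\pi\otimes\pi^\vee$. For $f_1,f_2\in J$, equivariance under left and right translation gives
$$\pi(f_1)\,\beta(f_2)=\beta(f_1*f_2)=\beta(f_1)\,\pi(f_2).$$
As $f_2$ varies, the images of the operators $\beta(f_2)$ span $\pi$. Hence
$$f\in J\ \text{ and }\ \beta(f)=0\quad\Longrightarrow\quad\pi(f)=0.\tag{5}$$

Now let $\phi\in\ker p$. Then $z\phi\in\ker p$. For every $u\in\Omega$, the function $[z\phi,u]=z[\phi,u]$ lies in $J$ and is killed by $\beta$. By (5), $\pi([z\phi,u])=0$. Applying Proposition 2 to $z\phi$, we obtain
$$q(\phi)=q(z\phi)=\sum_i a_i\,\big(\pi([z\phi,u_i])\otimes1\big)\,q(u_i)=0.$$
Thus $\ker p=\ker q$, and $\Theta(\pi)\cong\sigma$ is irreducible. ∎

**Remark.** The Ext-vanishing that is an input in [CZ, Proposition 5.1] is a by-product here. The $a_i$ and $u_i$ in Proposition 2 depend on $\phi$ only through $M$, so one choice works for any finite set of vectors in $z\Omega$. Hence, for every finitely generated $G$-submodule $\Omega_1\subset\Omega$, the map $z:\Omega_1\to\Omega$ factors through a projective module $\mathcal H^{\oplus d}$, via $\phi\mapsto([z\phi,u_i])_i$.

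Since Tor commutes with direct limits, $z$ kills $\operatorname{Tor}^{\mathcal H}_j(\pi^\vee,\Omega)$ for $j>0$. It therefore kills the dual space $\operatorname{Ext}^j_G(\Omega,\pi)$. But $z$ acts as $1$ on $\pi$, so $\operatorname{Ext}^j_G(\Omega,\pi)=0$ for all $j>0$.
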